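\documentclass[12pt]{amsart}

\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\hat{\C}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Straightening the hairs of entire functions]{Straightening the hairs\\ of entire functions by pulling back}
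\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bara\'nski, Jarque and Rempe proved that the Julia set of a disjoint-type entire function is a Cantor bouquet, provided that the function has finite order or is a finite composition of finite-order maps in the class $\B$. We give a direct proof. One homeomorphism, at bounded hyperbolic distance from the identity, straightens the tracts, and its pullbacks converge to a homeomorphism that straightens all the hairs.

The argument uses only classical function theory and plane topology, and does not presuppose the existence of hairs. It also yields the theorem of the same authors on absorbing Cantor bouquets for functions that need not be of disjoint type.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, and its \emph{Julia set} is $J(f)=\C\setminus F(f)$. In many examples the Julia set is made up of disjoint arcs to infinity, known as \emph{hairs}. Devaney and Krych \cite{DK} found this structure for $\lambda e^z$ with $0<\lambda<1/e$. For these maps, and for certain sine maps, Aarts and Oversteegen \cite{AO} showed that a homeomorphism of the plane turns all the hairs into horizontal rays, arranged in a \emph{straight brush} (Definition~\ref{defn:brush}).

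\begin{defn}[Cantor bouquet]
The image of a straight brush under a homeomorphism of the plane onto itself is called a \emph{Cantor bouquet}.
\end{defn}

Write $S(f)$ for the closure of the set of critical and asymptotic values of $f$. The \emph{Eremenko--Lyubich class} $\B$ consists of the transcendental entire functions with $S(f)$ bounded; it is closed under composition.

\begin{defn}[Disjoint type and finite order]
A function $f\in\B$ is of \emph{disjoint type} if $F(f)$ is the immediate basin of an attracting fixed point and contains $S(f)$; equivalently, if $f$ is hyperbolic with connected Fatou set. It has \emph{finite order} if $\log|f(z)|\leq C+|z|^{\rho}$ on $\C$ for some $C,\rho>0$.
\end{defn}

Bara\'nski \cite{B} and Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS} proved that the Julia set of a function with both properties consists of hairs; \cite{RRRS} also treats compositions. Building on this, Bara\'nski, Jarque and Rempe obtained the following two results.

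\begin{thm}[{\cite[Theorem 1.5]{BJR}}]\label{thm:bouquet}
Let $f$ be a composition of one or more finite-order functions in $\B$. If $f$ is of disjoint type, then $J(f)$ is a Cantor bouquet.
\end{thm}

\begin{thm}[Absorbing Cantor bouquets {\cite[Theorem 1.6]{BJR}}]\label{thm:general}
Let $f$ be a composition of one or more finite-order functions in $\B$, and let $R>0$. There are a Cantor bouquet $X\subset J(f)\cap\{|z|\geq R\}$ with $f(X)\subset X$, and a number $R'\geq R$, such that $X$ contains every point whose orbit lies in $\{|z|\geq R'\}$.
\end{thm}

The proof in \cite{BJR} starts from the \emph{head-start condition} of \cite{RRRS} and the resulting description of hairs by speed of escape. The plane is then compactified by a space of addresses, and the result is identified as a disc by Kline's characterization of the sphere. Finally, the homeomorphism is supplied by the characterization and extension theorems for hairy arcs in \cite{AO}. Later, Alhabib and Rempe-Gillen \cite[Theorem 2.8]{AR} characterized Cantor bouquets among Lelek fans, again through a compactification and \cite{AO}, and Pardo-Sim\'on and Rempe \cite{PR} carried the argument of \cite{BJR} over to a weaker head-start condition.

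The purpose of this note is to prove both theorems without any of these ingredients. For a single function of finite order and disjoint type, the idea is as follows. In logarithmic coordinates, each inverse branch $\Phi$ is defined on the right half-plane, and Koebe's theorem and finite order give
\[
1+\re\Phi(x+iy)\asymp 1+\re\Phi(iy)+\log(1+x).
\]
This suggests comparing the function with a model of the form
\[
t+iy\longmapsto e^{t-\tau(y)}-1+i\sigma(y),
\]
which sends horizontal rays to horizontal rays. We match the tracts of the model with those of the function by a homeomorphism that moves points a bounded hyperbolic distance. Pulling back then gives a conjugacy. This conjugacy is a homeomorphism of the whole half-plane, so we obtain the hairs, their endpoints and their embedding at the same time.

Several of the ideas come from earlier work. The model is adapted from Rempe's model for exponential maps \cite[Sections 3 and 9]{R1}; see also \cite{AO} and \cite[Section 3]{AR}. Pulling back a map of bounded hyperbolic displacement is a standard device, used for the class $\B$ in \cite{R}. The estimate above is a form of the bounded wiggling of finite-order tracts \cite{B,RRRS}, and we approximate hairs from both sides by the method of \cite[Proposition 3.5]{BJR}. The step added here is Proposition~\ref{prop:straighten}, which provides a model and an ambient initial homeomorphism for arbitrary tracts of finite order.

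\begin{remark}
The results of \cite{BJR} also hold under an abstract head-start condition, which we do not treat. The fact that all straight brushes are ambiently homeomorphic \cite{AO} is neither used nor reproved.
\end{remark}

\subsection*{Organization of the paper}
Sections~\ref{sec:brush} and~\ref{sec:log} set up straight brushes and logarithmic coordinates. The tracts are straightened in Section~\ref{sec:tracts} and the hairs in Section~\ref{sec:hairs}. Theorems~\ref{thm:bouquet} and~\ref{thm:general} are deduced in Sections~\ref{sec:proof} and~\ref{sec:general}.

\subsection*{Basic notation}
The Riemann sphere is $\Ch$. We put
\[
P:=\{z\in\C:\re z\geq0\},\qquad \sz{z}:=1+\re z .
\]
The relation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on the functions and coordinates that have been fixed, but not on points, tracts or the number of iterates. If also $B\lesssim A$, we write $A\asymp B$.

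\section{Straight brushes}\label{sec:brush}

\begin{defn}[Straight brush \cite{AO}]\label{defn:brush}
A \emph{straight brush} is a closed set of the form
\[
B=\{t+iy: y\in Y,\ t\geq t_y\}\subset P,
\]
where $Y$ is a dense set of irrational numbers, with the following property. Each $y\in Y$ is the limit of a sequence $y_n<y$ in $Y$ with $t_{y_n}\to t_y$, and also of such a sequence with $y_n>y$. The points $t_y+iy$ are the \emph{endpoints} of $B$.
\end{defn}

Irrational heights will arise from the $1$-periodic map $\sigma\colon\R\setminus\Z\to\R$ given by
\[
\sigma(y)=2-\frac1y\quad\text{on }(0,\tfrac12],\qquad
\sigma(y)=\frac1{1-y}-2\quad\text{on }[\tfrac12,1).
\]
It maps each interval $(k,k+1)$ onto $\R$, with $\sigma'\geq4$, and fixes $y_*=(\sqrt5-1)/2$. It preserves irrationality and lowers the denominators of rational numbers. Hence all iterates $\sigma^n(y)$ are defined if and only if $y$ is irrational.

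The next lemma will take us from logarithmic coordinates back to the plane.

\begin{lem}[Periodic brushes]\label{lem:unroll}
Let $N\geq1$ be an integer and $B$ a straight brush with $B+iN=B$. Let $\alpha\colon P\to\C$ be continuous, with $\alpha(z)\to\infty$ as $\re z\to\infty$, and suppose that $\alpha(z)=\alpha(w)$ exactly when $z-w\in iN\Z$. Then $\alpha(B)$ is a Cantor bouquet.
\end{lem}

\begin{proof}
The function $\delta(t)=\min(1/4,\dist(t,B))$ is continuous and positive on $[0,\infty)$. The set $B'=B\cap\{0<\im z<N\}$ satisfies $\alpha(B')=\alpha(B)$ and lies in
\[
\Delta=\{t+iy: t\geq0,\ \delta(t)\leq y\leq N-\delta(t)\}.
\]
The map $\beta(t+iy)=t+i\sigma(y/N)$ takes $B'$ to a straight brush. Both $\alpha$ and $\beta$ give embeddings of the closed topological disc $\Delta\cup\{\infty\}$ in $\Ch$ that fix $\infty$. By the Schoenflies theorem, $\alpha\circ\beta^{-1}$ extends from $\beta(\Delta)\cup\{\infty\}$ to a homeomorphism of $\Ch$.
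\end{proof}

\section{Logarithmic coordinates}\label{sec:log}

Let $a>0$ be a constant, to be chosen below, and let $d$ be the hyperbolic distance in $H=\{\re z>-a\}$, with density $1/(\re z+a)$. The set $P$ is complete and geodesically convex for $d$. For $z,w\in P$ we have the elementary equivalence
\begin{equation}\label{eq:metric}
d(z,w)\lesssim1\quad\Longleftrightarrow\quad
\sz z\asymp\sz w\ \text{ and }\ |\im z-\im w|\lesssim\sz z .
\end{equation}
The following definition lists all that we need to know about inverse branches.

\begin{defn}[Tract systems]\label{defn:system}
A \emph{tract system} of period $N\geq 1$ is a family $\F$ of orientation-preserving embeddings $\Phi\colon P\to\{\re z>0\}$, consisting of exactly $N$ orbits under translation of the values by $iN\Z$, such that:
\begin{enumerate}
\item[(a)] the \emph{tracts} $\Phi(P)$ are pairwise disjoint, and $\re\Phi(w)\to\infty$ as $w\to\infty$;
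\item[(b)] $d(\Phi(w),\Phi(w'))\leq\lambda\, d(w,w')$ for a constant $\lambda<1$;
\item[(c)] $|\Phi(x+iy)-\Phi(iy)|\lesssim\log(1+x)\lesssim\sz{\Phi(x+iy)}$ for $x\geq0$, $y\in\R$.
\end{enumerate}
We write $\T$ for the union of the tracts, and define $F\colon\T\to P$ by $F=\Phi^{-1}$ on $\Phi(P)$.
\end{defn}

By (a), the tracts form a locally finite family of closed sets. From (c) and the triangle inequality,
\begin{equation}\label{eq:key}
\sz{\Phi(x+iy)}\asymp\sz{\Phi(iy)}+\log(1+x).
\end{equation}

We recall some standard facts; see \cite[Section 2]{EL} or \cite[Section 2]{RRRS}. Let $g\in\B$ and let $D\supset S(g)$ be a bounded Jordan domain. The components of $g^{-1}(\C\setminus\ol D)$ form a locally finite family of unbounded Jordan domains with disjoint closures, and $g$ maps each of them onto $\C\setminus\ol D$ as a universal covering. Consequently $g^{-1}(D)$ is connected; it is simply connected by the maximum principle. If $g$ has finite order, the number of these components is finite by the Denjoy--Carleman--Ahlfors theorem \cite[\S XI.4]{N}.

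From now on $f=f_{p-1}\circ\dots\circ f_0$, where each $f_j\in\B$ has finite order. We treat the factors separately, and all objects attached to them are indexed modulo $p$. For the rest of this section, $f$ is of disjoint type.

\begin{lem}[A cycle of discs]
There are bounded Jordan domains $D_j$ such that $S(f_j)\cup f_j(\ol{D_j})\subset D_{j+1}$ for all $j$, and $D_0\subset F(f)$ contains the attracting fixed point.
\end{lem}

\begin{proof}
The basin $F(f)$ is simply connected. By Schwarz's lemma, a large hyperbolic disc $D_0\subset F(f)$ about the fixed point contains $S(f)\cup f(\ol{D_0})$. This suffices if $p=1$.

In general, note that $S(h)\cup h(S(g))\subset S(h\circ g)$ for nonconstant entire $g$ and $h$. Indeed, let $\Delta$ be a disc missing $S(h\circ g)$, let $V$ be a component of $h^{-1}(\Delta)$, and let $U$ be any component of the nonempty set $g^{-1}(V)$. Then $h\circ g\colon U\to\Delta$ has an inverse $\chi$. The identity $g\circ\chi\circ h=\id$ holds on $g(U)$ and hence on $V$, so $h\colon V\to\Delta$ and $g\colon U\to V$ are both bijective.

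Apply this successively to $h_j=f_{p-1}\circ\dots\circ f_j=h_{j+1}\circ f_j$, where $h_0=f$ and $h_p=\id$. We find that $S(h_j)\subset D_0$, so that $U_j=h_j^{-1}(D_0)$ is a simply connected domain, and that $S(f_j)\cup f_j(U_j)\subset U_{j+1}$ for $0\leq j<p$. As $\ol{D_0}\subset U_0$ and $U_p=D_0$, we may take $D_1,\dots,D_{p-1}$, in turn, to be large hyperbolic discs in $U_1,\dots,U_{p-1}$.
\end{proof}

Put $W_j=\C\setminus\ol{D_j}$, and let $N_j$ be the number of components of $f_j^{-1}(W_{j+1})$. Take a conformal isomorphism $\varphi_j\colon\{|\zeta|>1\}\to W_j$ fixing $\infty$, and define the covering map
\[
E_j\colon H\to W_j,\qquad E_j(z)=\varphi_j\bigl(\exp(2\pi(z+a)/N_j)\bigr).
\]
The set $f_j^{-1}(W_{j+1})$ misses a neighbourhood of $\ol{D_j}$. We fix $a$ so small that this set lies in $E_j(\{\re z>0\})$, for every $j$.

For each component $V$ of $f_j^{-1}(W_{j+1})$, choose a conformal isomorphism $\chi_V\colon H\to V$ with $f_j\circ\chi_V=E_{j+1}$. Let $\F_j$ consist of all lifts $\Phi\colon H\to\{\re z>0\}$ of these $N_j$ maps under $E_j$. Thus
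\begin{equation}\label{eq:lift}
f_j\circ E_j\circ\Phi=E_{j+1}.
\end{equation}

\begin{prop}\label{prop:log}
Each $\F_j$, restricted to $P$, is a tract system of period $N_j$. If $J(F)$ is the set where all the maps $F^n:=F_{n-1}\circ\dots\circ F_0$ are defined, then $J(f)=E_0(J(F))$.
\end{prop}

\begin{proof}
The domains $\Phi(H)$ are pairwise disjoint. The set $\chi_V(P)=V\cap f_j^{-1}(E_{j+1}(P))$ is closed in $\C$, so $\chi_V(w)\to\infty$ as $w\to\infty$ in $P$. This gives (a).

As $\Phi(H)$ is disjoint from $\Phi(H)+iN_j$, it contains no disc of radius greater than $N_j/2$. By Koebe's $1/4$-theorem,
\begin{equation}\label{eq:koebe}
|\Phi'(w)|\,(\re w+a)\leq2N_j .
\end{equation}
By the Schwarz--Pick lemma, the left side is also at most $\re\Phi(w)$. Dividing by $\re\Phi(w)+a$ gives (b) with $\lambda=2N_j/(2N_j+a)$. Integrating \eqref{eq:koebe} gives the first inequality in (c). The second is a restatement of finite order: we have
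\[
\log(1+\log^+|f_j(\zeta)|)\lesssim1+\log^+|\zeta|
\qquad\text{and}\qquad 1+\log^+|E_j(z)|\asymp\sz z\quad(z\in P),
\]
and it suffices to put $\zeta=E_j(\Phi(x+iy))$ and use \eqref{eq:lift}.

If $z\in J(F)$, then by \eqref{eq:lift} the $f$-orbit of $E_0(z)$ avoids $D_0$, so $E_0(z)\in J(f)$. Conversely, let $\zeta_0\in J(f)$ and $\zeta_{n+1}=f_n(\zeta_n)$. Then $\zeta_n\in W_n$ for all $n$, since otherwise the $f$-orbit would enter $D_0$. Hence $\zeta_n\in f_n^{-1}(W_{n+1})\subset E_n(P)$ for all $n$. If $E_0(z)=\zeta_0$, it follows inductively that $F^n(z)$ is defined and $E_n(F^n(z))=\zeta_n$.
\end{proof}

\section{Straightening the tracts}\label{sec:tracts}

\begin{defn}[Models]
Let $\tau\colon\R\to(0,\infty]$ be continuous and $N$-periodic, with $\tau^{-1}(\infty)=\Z$. The associated \emph{model} of period $N$ is the map
\[
G(t+iy)=e^{t-\tau(y)}-1+i\sigma(y),
\]
defined on the union of the closed sets $A_k=\{t+iy: k<y<k+1,\ t\geq\tau(y)\}$, $k\in\Z$. We also put $M=\{t+iy\in P: t\leq\tau(y)\}$.
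\end{defn}

The map $G$ is $iN$-periodic. It takes each $A_k$ homeomorphically onto $P$, and $A_k\cap M$ onto $i\R$.

\begin{prop}[Straightening]\label{prop:straighten}
Let $\F$ be a tract system of period $N$. There are a model $G$ of period $N$, an enumeration $\F=\{\Phi_k:k\in\Z\}$ with $\Phi_{k+N}=\Phi_k+iN$, and a homeomorphism $\theta\colon P\to P$ such that:
\begin{enumerate}
\item $\theta$ is the identity on $i\R$ and commutes with $z\mapsto z+iN$;
\item $\theta=\Phi_k\circ G$ on $A_k$;
\item $d(z,\theta(z))\lesssim1$.
\end{enumerate}
\end{prop}

In view of (2), the task is to define $\theta$ on $M$. We do this by filling the gap $\Omega=\{\re z>0\}\setminus\T$ with curves.

\subsection*{Curves across the gap}
The map $z\mapsto\exp(-2\pi z/N)$ takes $\Omega$ onto the unit disc minus a set $K$, which is a union of $N$ closed topological discs meeting only at $0$. By Janiszewski's theorem, $\Ch\setminus K$ is a simply connected domain. Its boundary consists of $N$ Jordan curves and is locally connected. So its Riemann map extends continuously to the closed disc, and each $\zeta\in\partial K$ has as many preimages as $\partial K\setminus\{\zeta\}$ has components \cite[Sections 2.1--2.3]{P}. Thus $0$ has $N$ preimages and every other point has one.

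The image of $\Omega$ corresponds under this Riemann map to a ring domain with analytic boundary. Uniformize the latter by a round annulus, and lift. We obtain a strip $\Sigma=\{0\leq\re w\leq m\}$, a strictly increasing sequence $(b_k)_{k\in\Z}$ with $b_{k+N}=b_k+N$, and a homeomorphism
\[
\psi\colon\Sigma\setminus\{m+ib_k:k\in\Z\}\to\ol\Omega .
\]
It is conformal in the interior, preserves $i\R$ and commutes with translation by $iN$. Moreover, $\re\psi$ extends continuously to $\Sigma$, with value $\infty$ at the points $m+ib_k$. Enumerate $\F$ so that $\psi$ maps the interval between $m+ib_k$ and $m+ib_{k+1}$ onto $\Phi_k(i\R)$.

Define $u,v\colon\R\to\R$ by $v(k)=b_k$ and
\[
\psi(iu(y))=iy,\qquad \psi(m+iv(y))=\Phi_k(i\sigma(y))\quad(k<y<k+1).
\]
Since $\psi$ and $\Phi_k$ preserve orientation, $u$ and $v$ are increasing homeomorphisms, and they commute with $y\mapsto y+N$. Hence the segments
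\[
w_y(s)=(1-s)\,iu(y)+s\,(m+iv(y)),\qquad 0\leq s\leq1,
\]
have bounded slopes, and $(s,y)\mapsto w_y(s)$ is a homeomorphism from $[0,1]\times\R$ to $\Sigma$. The curve $\gamma_y=\psi\circ w_y$ runs from $iy$ to $\Phi_k(i\sigma(y))$, or to $\infty$ if $y\in\Z$.

By \eqref{eq:key}, the curves $x\mapsto\Phi(x+iy)$ in the tracts never turn far back to the left. The curves $\gamma_y$ inherit this property.

\begin{lem}[No backtracking]\label{lem:back}
If $0\leq s\leq s'<1$, then $\sz{\gamma_y(s)}\lesssim\sz{\gamma_y(s')}$.
\end{lem}

\begin{proof}
Put $w=w_y(s)$, $\omega=w_y(1)$ and $\delta=|w-\omega|$. If $4\delta\geq\min(m,N)$, then $\re w$ is bounded away from $m$. In this case $\sz{\psi(w)}\lesssim1$ by periodicity, and we are done.

Otherwise, for $r\leq4\delta$, consider the half-disc $U_r=\{\zeta:|\zeta-\omega|<r,\ \re\zeta<m\}\subset\Sigma$ and the open semicircle $C_r$ in its boundary. Let $R$ be the minimum of $\re\psi(\omega-r)$ over $\delta\leq r\leq2\delta$. The function $\re\psi$ is positive and harmonic in $U_{4\delta}$, and the slope of $w_y$ is bounded. So Harnack's inequality gives $\re\psi(w)\lesssim R$.

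We claim that there is $r\in(\delta,2\delta)$ such that $\re\psi>R-7N$ on $C_r$, and neither end of $C_r$ is a point $m+ib_k$. This is the usual length--area argument. If the claim fails, then $\psi(C_r)$ crosses the strip $V=\{R-7N<\re z<R\}$ for all but finitely many $r\in(\delta,2\delta)$, and the Cauchy--Schwarz inequality gives
\[
49N^2\leq2\pi\delta\int_{C_r\cap\psi^{-1}(V)}|\psi'(\zeta)|^2\,|d\zeta| .
\]
Integrating over $r$, we get $49N^2\leq2\pi\operatorname{area}(V\cap\psi(U_{2\delta}))$. But $\psi(U_{2\delta})$ is disjoint from its translates by nonzero multiples of $iN$, so this area is at most $7N^2$. As $14\pi<49$, the claim follows.

The crosscut $\psi(C_r)$ of $\Omega$ ends at two distinct points $\Phi(iy_1)$ and $\tilde\Phi(iy_2)$, where $\Phi,\tilde\Phi\in\F$. Attach the disjoint curves $\Phi([0,\infty)+iy_1)$ and $\tilde\Phi([0,\infty)+iy_2)$ to obtain a Jordan curve $\Gamma$ through $\infty$. Let $\mu>0$ be the smallest real part on $\Gamma$. By the claim and \eqref{eq:key}, we have $1+R\lesssim1+\mu$.

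The set $\Omega\setminus\Gamma=\Omega\setminus\psi(C_r)$ has two components: $\psi(U_r)$, and one adjacent to $i\R$. They lie on opposite sides of $\Gamma$, because both sides accumulate on $\psi(C_r)$ and hence meet $\Omega$. The half-plane $\{\re z<\mu\}$ misses $\Gamma$ and meets the second component, so it misses $\psi(U_r)$. Since $w_y(s')\in U_r$, we conclude that
\[
\sz{\gamma_y(s)}\lesssim1+R\lesssim1+\mu\leq\sz{\gamma_y(s')}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straighten}]
Reparametrize the curves $\gamma_y$ by
\[
t(s,y)=s+\max_{0\leq r\leq s}\re\gamma_y(r),\qquad\text{and set}\quad\tau(y)=t(1,y).
\]
The function $t\colon[0,1]\times\R\to[0,\infty]$ is continuous, $N$-periodic in $y$ and strictly increasing in $s$. It vanishes for $s=0$ and is infinite exactly on $\{1\}\times\Z$. Therefore $\tau$ defines a model $G$, and
\[
\theta(t(s,y)+iy)=\gamma_y(s)
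\]
defines a homeomorphism $M\to\ol\Omega$. On $M\cap A_k$ it agrees with the homeomorphism $\Phi_k\circ G\colon A_k\to\Phi_k(P)$. These maps glue to a homeomorphism $\theta$ of $P$ satisfying (1) and (2).

To prove (3), we first show that
\begin{equation}\label{eq:real}
\sz{\theta(z)}\asymp\sz z .
\end{equation}
On $M$ this follows from Lemma~\ref{lem:back} and continuity. On $A_k$, \eqref{eq:key} then gives
\[
\sz{\theta(t+iy)}\asymp\sz{\theta(\tau(y)+iy)}+t-\tau(y)\asymp1+t .
\]

By \eqref{eq:metric} and periodicity, it remains to show that $|\theta(z)|\lesssim\sz z$ when $z$ lies between the rays $\Lambda=[0,\infty)+i/2$ and $\Lambda+iN$. On these two rays, this holds by the first inequality in Definition~\ref{defn:system}(c). Now let $z$ lie strictly between them. The curve $\theta(\Lambda)$ attains every nonnegative real part, so the vertical line through $\theta(z)$ meets $\theta(\Lambda+iN\Z)$ within distance $N$ of $\theta(z)$. Let $\theta(z')$ be a nearest point of intersection. The preimage of the segment $[\theta(z),\theta(z')]$ meets $\Lambda+iN\Z$ only at $z'$, so $z'$ lies on $\Lambda$ or $\Lambda+iN$. By \eqref{eq:real},
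\[
|\theta(z)|\leq N+|\theta(z')|\lesssim\sz{z'}\asymp\sz{\theta(z')}=\sz{\theta(z)}\asymp\sz z .\qedhere
\]
\end{proof}

\section{Straightening the hairs}\label{sec:hairs}

Let $\F_j$, $j\in\Z/p\Z$, be any tract systems with the same constants $a$ and $\lambda$. Apply Proposition~\ref{prop:straighten} to each, and give the resulting objects the additional index $j$. Write $G^n=G_{n-1}\circ\dots\circ G_0$.

Moving a point to the right by $\xi>0$ multiplies $\sz{G_j(\cdot)}$ by $e^\xi$ and leaves $\im G_j$ unchanged. So if all $G^n(z)$ are defined, then $G^n(z+\xi)=G^n(z)+\xi_n$, where $\xi_0=\xi$ and $\xi_{n+1}\geq e^{\xi_n}-1$. Hence $\xi_n$ increases to $\infty$, and
\begin{equation}\label{eq:separate}
\sz{G^{n+1}(z+\xi)}\big/\sz{G^{n+1}(z)}=e^{\xi_n}\to\infty .
\end{equation}

\begin{thm}[Conjugacy to the model]\label{thm:conj}
There are homeomorphisms $\Theta_j\colon P\to P$, commuting with $z\mapsto z+iN_j$, such that $d(z,\Theta_j(z))\lesssim1$ and
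\begin{equation}\label{eq:conj}
\Theta_j=\Phi_{j,k}\circ\Theta_{j+1}\circ G_j\quad\text{on }A_{j,k}.
\end{equation}
In particular $F^n\circ\Theta_0=\Theta_n\circ G^n$, both sides having the same domain.
\end{thm}

\begin{proof}
Set $\Theta_j^{(0)}=\id$ and
\[
\Theta_j^{(n+1)}=
\begin{cases}
\theta_j&\text{on }M_j,\\
\Phi_{j,k}\circ\Theta_{j+1}^{(n)}\circ G_j&\text{on }A_{j,k}.
\end{cases}
\]
By induction, $\Theta_j^{(n)}$ is a homeomorphism of $P$ that is the identity on $i\R$ and commutes with $z\mapsto z+iN_j$; the two formulas agree on $M_j\cap A_{j,k}$ because $G_j$ maps this set to $i\R$. Let
\[
\eps_n=\max_j\,\sup_{z\in P}\,d\bigl(\Theta_j^{(n+1)}(z),\Theta_j^{(n)}(z)\bigr).
\]
Then $\eps_0<\infty$, as $\Theta_j^{(1)}=\theta_j$, and $\eps_{n+1}\leq\lambda\eps_n$ by Definition~\ref{defn:system}(b). So $\Theta_j^{(n)}$ converges, uniformly for $d$, to a continuous map $\Theta_j$ that equals $\theta_j$ on $M_j$ and satisfies \eqref{eq:conj}.

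All these maps move points by at most $\eps_0/(1-\lambda)$. Hence $\Theta_j$ is proper. It is also onto: the preimages of $w\in P$ under the maps $\Theta_j^{(n)}$ have a limit point, which $\Theta_j$ sends to $w$. It remains to prove injectivity, say for $j=0$.

Suppose that $z\neq w$ and $\Theta_0(z)=\Theta_0(w)$. The map $\Theta_0$ sends $P\setminus\bigcup_kA_{0,k}$ injectively into $P\setminus\T_0$, and sends different sets $A_{0,k}$ into different tracts. So $z$ and $w$ lie in the same $A_{0,k}$. By \eqref{eq:conj}, $G_0(z)$ and $G_0(w)$ are distinct points with the same image under $\Theta_1$. Inductively, $G^n(z)$ and $G^n(w)$ lie in a common set $A_{n,k_n}$ and have the same image under $\Theta_n$. The first fact forces $\im z=\im w$, since $\sigma'\geq4$. The second gives $\sz{G^n(z)}\asymp\sz{G^n(w)}$ by \eqref{eq:metric}. This contradicts \eqref{eq:separate}.
\end{proof}

\begin{prop}[Brushes in the model]\label{prop:brush}
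For each $Q\geq0$, the set
\[
B_Q=\{z\in P: G^n(z)\text{ is defined and }\re G^n(z)\geq Q\text{ for all }n\geq0\}
\]
is a straight brush, and $B_Q+iN_0=B_Q$.
\end{prop}

\begin{proof}
Each $G_j$ is continuous and $iN_j$-periodic on a closed set, so $B_Q$ is closed and $iN_0$-periodic. If $z\in B_Q$, then $z+[0,\infty)\subset B_Q$, and $\im z$ is irrational because all its $\sigma$-iterates are defined. So $B_Q=\{t+iy:y\in Y,\ t\geq t_y\}$ for a set $Y$ of irrational numbers.

Suppose that the $\sigma$-orbit of $y$ reaches the fixed point $y_*$. Then the numbers $\tau_n(\sigma^n(y))$ have a finite upper bound $C$. As $e^{t-C}-1\geq t$ for all large $t$, we get $y\in Y$. Such $y$ are dense: pulling $y_*$ back along the first $n$ steps of the orbit of an irrational number gives a point within $4^{1-n}$ of that number.

Now let $z\in B_Q$ be a point that is not an endpoint. Then $\re G^j(z)>Q$ for all $j$, and $\re G^j(z)\to\infty$ by \eqref{eq:separate}. Let $z_n^\pm$ be the image of $G^n(z)\pm iN_n$ under the branch of $(G^n)^{-1}$ that takes $G^n(z)$ to $z$. Since the branches of $\sigma$ are increasing, $\im z_n^-<\im z<\im z_n^+$. For $j>n$ we have $G^j(z_n^\pm)=G^j(z)$. For $j\leq n$, \eqref{eq:conj} and Definition~\ref{defn:system}(b) give
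\[
d\bigl(\Theta_j(G^j(z_n^\pm)),\Theta_j(G^j(z))\bigr)\leq\lambda^{n-j}N_n/a .
\]
It follows that $\sz{G^j(z_n^\pm)}\asymp\sz{G^j(z)}$ for all $j$ and $n$. So there is $j_0$, independent of $n$, such that $\re G^j(z_n^\pm)\geq Q$ for $j\geq j_0$. It also follows that $G^j(z_n^\pm)\to G^j(z)$ for each fixed $j$. Thus $z_n^\pm\to z$, and $z_n^\pm\in B_Q$ for large $n$.

By a diagonal argument, each endpoint $t_y+iy$ is also a limit of points of $B_Q$ with heights $y_n>y$, and of points with heights $y_n<y$. In either case $\limsup t_{y_n}\leq t_y$, while $\liminf t_{y_n}\geq t_y$ because $B_Q$ is closed.
\end{proof}

\section{Proof of Theorem \ref{thm:bouquet}}\label{sec:proof}

Apply Section~\ref{sec:hairs} to the tract systems of Proposition~\ref{prop:log}. Theorem~\ref{thm:conj} gives $J(F)=\Theta_0(B_0)$, and hence $J(f)=E_0(\Theta_0(B_0))$. By Proposition~\ref{prop:brush}, $B_0$ is an $iN_0$-periodic straight brush. Lemma~\ref{lem:unroll}, with $\alpha=E_0\circ\Theta_0$, shows that $J(f)$ is a Cantor bouquet. \qed

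\section{The general case}\label{sec:general}

If $f$ is not of disjoint type, the inverse branches need not map $P$ into itself. Tract systems are not required to be holomorphic, so we can correct this by changing the branches near the imaginary axis.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $r$ so that $\{|\zeta|<r\}$ contains $S(f_j)$ and $f_j(0)$ for all $j$. Put $W_j=\{|\zeta|>r\}$, let $N_j$ be the number of components of $f_j^{-1}(W_{j+1})$, and set
\[
a=4\max_jN_j,\qquad E_j(z)=r\exp(2\pi(z+a)/N_j)\quad(z\in\C).
\]
These components omit $0$, so the maps $\chi_V$ of Section~\ref{sec:log} lift under $E_j$ to univalent maps $\Phi\colon H\to\C$ with disjoint images. As before, they satisfy \eqref{eq:lift} and \eqref{eq:koebe}, and $\re\Phi(w)\to\infty$ as $w\to\infty$ in $P$. There are finitely many of them up to vertical translation, so there is $L>0$ such that $\re\Phi(w)>0$ whenever $\re w\geq L/2$. On this half-plane, $\Phi$ contracts $d$ by the factor $2N_j/a\leq1/2$, and finite order gives $\log\sz w\lesssim\sz{\Phi(w)}$ as in Proposition~\ref{prop:log}.

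The homeomorphism
\[
\eta\colon P\to\{\re w\geq L/2\},\qquad\eta(x+iy)=\max\bigl(x,(x+L)/2\bigr)+iy,
\]
does not decrease real parts and does not increase $d$. Hence the maps $\Phi\circ\eta$ form tract systems $\F_j$, and Section~\ref{sec:hairs} applies. Since $\eta$ is the identity on $\{\re w\geq L\}$, a point $z\in\C$ satisfies $|f_j(E_j(z))|\geq E_{j+1}(L)$ if and only if $F_j(z)$ is defined and $\re F_j(z)\geq L$. In that case
\begin{equation}\label{eq:semi}
f_j(E_j(z))=E_{j+1}(F_j(z)).
\end{equation}
Moreover, Theorem~\ref{thm:conj} and \eqref{eq:metric} give
\begin{equation}\label{eq:compare}
\sz{F^n(\Theta_0(z))}\asymp\sz{G^n(z)}.
\end{equation}

Let $X=E_0(\Theta_0(B_Q))$, which is a Cantor bouquet by Proposition~\ref{prop:brush} and Lemma~\ref{lem:unroll}. By \eqref{eq:compare}, we can fix $Q$ so large that $X\subset\{|\zeta|\geq R\}$ and $\re F^n\geq L$ on $\Theta_0(B_Q)$ for all $n$. Then \eqref{eq:semi} shows that
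\[
f\circ E_0\circ\Theta_0=E_0\circ\Theta_0\circ G^p\quad\text{on }B_Q,
\]
so $f(X)\subset X$. By \eqref{eq:separate}, the points of $X$ whose orbits tend to $\infty$ are dense in $X$. For $f\in\B$ such points lie in the Julia set \cite[Theorem 1]{EL}, so $X\subset J(f)$.

Finally, suppose that the $f$-orbit of $\zeta_0$ lies in $\{|\zeta|\geq R'\}$, and put $\zeta_{n+1}=f_n(\zeta_n)$. Entire functions are bounded on bounded sets, so $\inf_n|\zeta_n|$ has a lower bound that tends to $\infty$ with $R'$. Choose $z$ with $E_0(z)=\zeta_0$. If $R'$ is large, induction using \eqref{eq:semi} shows that $F^n(z)$ is defined and $E_n(F^n(z))=\zeta_n$ for all $n$. Thus $\inf_n\re F^n(z)$ also has a lower bound that tends to $\infty$ with $R'$. For sufficiently large $R'\geq R$, \eqref{eq:compare} gives $\Theta_0^{-1}(z)\in B_Q$, and so $\zeta_0\in X$.
\end{proof}

\end{document}
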